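\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdd}{\partial}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}[1]{\smallskip\noindent\emph{Proof of Claim #1:}}
\newcommand{\doneclaim}[1]{\hfill$\square$ (Claim #1)\par}

\begin{document}

\title{A short proof of the classification of distance two links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair, Campisi, Johnson, Taylor and Tomova proved that a link in $S^3$ with a bridge sphere of distance two has an essential meridional sphere, splits off a Montesinos tangle of a restricted kind, or is obtained by banding from a link with a bridge sphere of distance at most one. We give a simpler proof. It uses one criterion for banding and one sweepout, and it sorts the cases by how often a compressing disk must cross a single curve.
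\end{abstract}

\maketitle

\section{Introduction}

Hempel~\cite{He} measured the complexity of a Heegaard splitting by a distance in the curve complex, and the same measure applies to bridge spheres. Large distance rules out essential surfaces of small complexity~\cite{BS} and restricts the other bridge surfaces~\cite{To}. At the opposite extreme, a minimal bridge sphere of distance one forces an essential meridional surface~\cite{Th1}.

The borderline case, distance two, was described by Blair, Campisi, Johnson, Taylor and Tomova~\cite{BCJTT}. We give a simpler proof of their theorem. Links may have any number of components and, as in~\cite{BCJTT}, bridge spheres have at least six punctures.

\begin{theorem}\label{thm:main}
If a link $L\subset S^3$ has a bridge sphere $\Sigma$ of distance $2$, then one or more of the following is true.
\begin{enumerate}
\item The exterior of $L$ contains an essential meridional sphere.
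\item $L$ is the tangle product of a bridge-split Montesinos tangle $(B_1,T_1)$, which has $\Sigma\cap B_1$ as a disk bridge surface, and an essential tangle $(B_2,T_2)$. Moreover, $(B_1,T_1)$ is rational or the exterior of $T_2$ in $B_2$ contains an incompressible, boundary incompressible annulus.
\item $L$ is obtained by banding from a link $L'$ that has a bridge sphere of distance $0$ or $1$ with as many punctures as $\Sigma$, and hence with the same Euler characteristic.
\end{enumerate}
\end{theorem}

We also recover the special form that the original proof gives to the annulus: $\Sigma$ cuts $(B_2,T_2)$ into two rational tangles, and the annulus is a compressing disk of one of them joined to an unpunctured rectangle of $\Sigma$. As in that proof, boundary incompressibility refers to boundary compressions along $\bdd B_2\setminus T_2$; see Remark~\ref{rem:annulus}.

The theorem has counterparts for Heegaard splittings, due to Hempel~\cite{He} and Thompson~\cite{Th2} in genus two and to Rubinstein and Thompson~\cite{RT} in general. Our starting point is that of~\cite{BCJTT}, which draws on~\cite{RT}: thicken a smallest disk of $\Sigma$ that compresses to both sides, and study the resulting division of $S^3$ into three balls. Claim~1 below, the Montesinos disk and the annulus also come from~\cite{BCJTT}, although we assume no result of that paper. The sweepout technique is Gabai's~\cite{Ga}, and Claim~6 is an embedded version of a lemma of Coffey and Rubinstein~\cite[Lemma 3.2]{CR}. Three changes shorten the argument.
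\begin{itemize}
\item Every banding comes from an arc that crosses one compressing disk once and misses another. This replaces the pop-over lemma and the separate band constructions.
\item Boundary compressing disks are never straightened. We keep only the arcs they leave on the bridge surface, so the long isotopy lemma of~\cite{BCJTT} is not needed.
\item We sweep out just one disk, chosen to have the fewest corners. This replaces two sweepout lemmas, as well as the analysis of loops, bigons and squares by immersed disks. The final Euler characteristic count then has no cases.
\end{itemize}

Section~\ref{sect:defs} fixes the terminology, Section~\ref{sect:lemmas} contains four elementary lemmas, and Section~\ref{sect:proof} proves Theorem~\ref{thm:main}.

\section{Definitions and Constructions}\label{sect:defs}

\subsection{Bridge surfaces}
Surfaces are transverse to the link, and the points where they meet it are \emph{punctures}. A circle in a surface is \emph{trivial} if it bounds an unpunctured disk there. A properly embedded arc is \emph{trivial} if it cuts off an unpunctured disk. A \emph{compressing disk} for a surface $G$ is a disk that misses the link and meets $G$ exactly in its boundary, which is a nontrivial circle. By parity, this circle never bounds a once-punctured disk.

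A \emph{tangle} $(B,T)$ is a ball with a properly embedded $1$-manifold. We often name it by its ball. A \emph{bridge disk} for an arc of $T$ is a disk, otherwise disjoint from $T$, bounded by that arc and an arc in $\bdd B$ called its \emph{shadow}. The tangle is \emph{rational} if it consists of arcs with disjoint bridge disks. Such a collection of disks is a \emph{full set}.

A level sphere $\Sigma$ of the standard height function on $S^3$ is a \emph{bridge sphere} for $L$ if it has all maxima of $L$ above it and all minima below it. It cuts $(S^3,L)$ into rational tangles $B^+$ and $B^-$, whose arcs are the upper and lower \emph{bridges}.

\subsection{Distance}
An \emph{upper curve} is the boundary of a compressing disk for $\Sigma$ in $B^+$, and a \emph{lower curve} is the boundary of one in $B^-$. For example, the boundary of a neighborhood of an upper shadow is an upper curve. Call a circle in $\Sigma\setminus L$ essential if it has at least two punctures on each side. The \emph{distance} of $\Sigma$ is the least $n$ for which there are essential circles $c_0,\dots,c_n$, with consecutive ones disjoint, such that $c_0$ is upper and $c_n$ is lower.

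\subsection{Incompressible spheres}
A sphere transverse to $L$ determines a meridional surface in the exterior $S^3\setminus\eta(L)$. The spheres we produce for conclusion~(1) are incompressible and have at least four punctures. They are therefore essential, because a connected incompressible surface of this kind can be boundary compressible or boundary parallel only if it is an annulus.

\subsection{Disk bridge surfaces and Montesinos tangles}\label{sect:tangles}
Let $T$ be a tangle in $B=D^2\times[-1,1]$ with endpoints in $D^2\times\{\pm1\}$. A level disk $F$ is a \emph{disk bridge surface} if all maxima of $T$ are above it and all minima below it. The arcs on either side with both ends on $F$ are again called bridges. They have disjoint bridge disks with shadows in $F$. A \emph{flap} is a boundary compressing disk for $F$: a disk on one side of $F$ that misses $T$ and is bounded by a nontrivial arc of $F$, its \emph{base}, and an arc of $\bdd B$.

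A tangle is \emph{Montesinos} if it is cut into two rational tangles by a disk $R$ that is incompressible and not boundary parallel. It is \emph{bridge-split} if, in addition, $T$ has both maxima and minima, $R$ separates the maxima from the minima, and the level sets of $R$ are parallel arcs.

A tangle $(B,T)$ is \emph{essential} if $\bdd B$ is incompressible in it. A surface in $(B,T)$ is \emph{boundary incompressible} if it has no boundary compression along $\bdd B\setminus T$. A link is the \emph{tangle product} of the two tangles into which a sphere cuts it.

\subsection{Banding}
Suppose a local maximum $m_1$ of a link $L'$ is lower than a local minimum $m_2$. Take a band on which the height has no critical points and which meets $L'$ only in its two ends, one at $m_1$ and the other at a local maximum higher than $m_2$. Replacing the ends of the band by its sides gives a link \emph{obtained from $L'$ by banding}.

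\section{Simplifying bridge disks}\label{sect:lemmas}

The first three lemmas are standard cut-and-paste facts.

\begin{lemma}\label{lem:rational}
Let $(B,T)$ be a rational tangle.
\begin{enumerate}
\item[(a)] A properly embedded disk $E$ with at most one puncture cuts it into two rational tangles.
\item[(b)] A disk $G\subset\bdd B$ is compressible if it has at least two punctures and the rest of $\bdd B$ has at most one.
\item[(c)] A sphere in $B$ with at most two punctures bounds a rational tangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a full set of bridge disks meeting $E$ minimally. Circles of intersection are trivial in $E$ by parity, and so are arcs with both ends on $\bdd E$. Surgery of a bridge disk along an innermost or outermost subdisk of $E$ would remove one of them. So the intersection is empty, or is one arc from the puncture to $\bdd E$. Cutting along $E$ gives full sets for both pieces.

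(b) Some arc of $T$ has both ends in $G$. Its shadow can be pushed off the complementary disk, which has at most one puncture. The frontier of a neighborhood of its bridge disk then compresses $G$.

(c) The ball bounded by the sphere contains at most one subarc of $T$. This subarc is unknotted because the arcs of $T$ are.
\end{proof}

\begin{lemma}\label{lem:flaps}
Given disjoint flaps on one side of a disk bridge surface $F$, the bridges on that side have disjoint bridge disks, with shadows in $F$, that miss the flaps.
\end{lemma}

\begin{proof}
Repeat the surgery in Lemma~\ref{lem:rational}(a). An arc in which a bridge disk meets a flap has both ends on the base. We may therefore use outermost subdisks that are cut off toward the base, and the shadows stay in $F$.
\end{proof}

\begin{lemma}\label{lem:tidy}
Let $G$ be a properly embedded disk in a tangle $(B,T)$. Let $D$ be a compressing disk for $\bdd B$, transverse to $G$, that minimizes $|\bdd D\cap\bdd G|$ among all compressing disks. Then all arcs of $D\cap G$ are nontrivial in $G$. Moreover, $\bdd D$ bounds a compressing disk $D'$ such that $D'\cap G$ consists of these arcs and some of the nontrivial circles of $D\cap G$.
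\end{lemma}

\begin{proof}
Obtain $D'$ by surgering away the trivial circles, innermost in $G$ first. If there were a trivial arc, we could boundary compress $D'$ along the subdisk of $G$ cut off by an outermost one. Both resulting disks would meet $\bdd G$ fewer times, and one of them would compress $\bdd B$.
\end{proof}

The next lemma isolates the mechanism behind Claim~3 of~\cite{BCJTT}. Bands in this position relative to shadows also occur in work of Meier and Zupan~\cite{MZ}.

\begin{lemma}\label{lem:band}
Let $\delta$ be an arc in a bridge sphere $\Sigma$ that joins two punctures and otherwise misses $L$. Suppose $\delta$ crosses an upper curve exactly once and misses a lower curve, or the same with upper and lower exchanged. Then conclusion~(3) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Turning $S^3$ over if necessary, assume that $\delta$ crosses once the boundary of a compressing disk $E\subset B^+$. This disk cuts $B^+$ into two rational tangles. In the boundary of each, $E$ together with half of $\delta$ can be shrunk into a small neighborhood of the one puncture it contains. So each has a full set of bridge disks meeting $E\cup\delta$ only at that puncture. Thus $B^+$ has a full set whose shadows meet $\delta$ only at its ends, and these ends lie on different shadows $\sigma_1,\sigma_2$. By Lemma~\ref{lem:rational}(a), the side of the lower curve away from $\delta$ contains a lower shadow $\sigma$.

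Take a collar $\Sigma\times[-1,1]$ of level spheres. Isotope $L$, fixing $\Sigma$, so that each upper bridge disk is the product of its shadow with $[0,1]$, and the lower bridge disk of $\sigma$ is $\sigma\times[-1,0]$. The rectangle $b=\delta\times[\frac13,1]$ meets $L$ in its vertical sides. Let $L'$ be the result of exchanging these for the horizontal sides. Two upper bridges have been replaced by a tall one over $\sigma_1\cup\delta\cup\sigma_2$ and a short one over $\delta$. After rounding corners, $\Sigma$ is a bridge sphere for $L'$ with the same punctures. Its distance is at most one, since the upper shadow $\delta$ misses the lower shadow $\sigma$.

Finally, raise the lower bridge along $\sigma\times[-1,\frac23]$, which misses $b$. Its minimum now lies between the heights of the maxima at the two ends of $b$. Hence $L$ is obtained from $L'$ by banding.
\end{proof}

\section{Distance 2 links}\label{sect:proof}

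\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that (3) fails, so that there is no arc as in Lemma~\ref{lem:band}.

Among disks in $\Sigma$ containing both an upper and a lower curve, let $F$ have the fewest punctures. Let $\gamma=\bdd F$ and let $P$ be the complementary disk. The two ends of a path realizing the distance intersect, so they lie on one side of its middle curve. Hence $P$ has at least two punctures.

Let $\mathcal A^\pm$ be a largest collection of disjoint bridge disks in $B^\pm$ with shadows in $F$. Both collections are nonempty by Lemma~\ref{lem:rational}(a). Shrink these disks until they are vertical and lie inside a collar $\Sigma\times[-1,1]$ in which the rest of $L$ is vertical. Put
\[
H=F\times[-1,1],\qquad C=\bdd H,\qquad X=\overline{S^3\setminus H},
\]
and write $H^\pm$, $C^\pm$, $X^\pm$ for their intersections with $B^\pm$. Then $F=\Sigma\cap H$ is a disk bridge surface for $H$, with bridges on both sides. The tangle $X^\pm$ is rational, since it comes from $B^\pm$ by erasing some bridges and removing a collar of $F$.

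The disks $P$, $C^+$, $C^-$ have common boundary $\gamma$ and cut $S^3$ into the balls $H$, $X^+$, $X^-$. For each of these balls $W$, a \emph{corner} of a properly embedded disk is a point where its boundary crosses $\gamma$. Let $w(W)$ be the least number of corners of a compressing disk for $\bdd W$ in $W$. It is even, or $\infty$ if there is no such disk. (The inequality $w\ge n$ is the $n$ disk-condition of~\cite{CR}.)

An \emph{upper arc} is the base of a flap in $H^+$, and a \emph{lower arc} is the base of a flap in $H^-$.

\claim{1} No upper curve in $F$ is disjoint from a lower curve or lower arc, and likewise with the sides exchanged. No arc is both upper and lower.

\pfclaim{1} Upper and lower curves always meet, because the distance is two. If a nontrivial arc of $F$ missed one of each in $F$, they would lie on the same side of it, in a disk with fewer punctures than $F$. The claim follows, since by Lemma~\ref{lem:flaps} every upper arc misses an upper curve in $F$ and every lower arc misses a lower one. \doneclaim{1}

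\claim{2} No arc in $P$ joining two punctures crosses a compressing disk for $\bdd X^\pm$ exactly once. Each of $C^\pm$ has at least two punctures, $w(X^\pm)\geq4$, and $X$ is essential.

\pfclaim{2} By symmetry we work above $\Sigma$. A compressing disk or bridge disk in $X^+$ extends to one in $B^+$ that misses $\mathcal A^+$ and has the same intersection with $P$. Indeed, push its boundary off the arcs of $F\times\{1\}$ lying over the shadows of $\mathcal A^+$, and continue it straight down to $F$. Since $P$ misses a lower curve, Lemma~\ref{lem:band} gives the first assertion.

For the same reason $P$ is incompressible in $X^+$, as otherwise the distance would be at most one. So $C^+$ has at least two punctures, by Lemma~\ref{lem:rational}(b). If $C^+$ were compressible in $X^+$, Lemma~\ref{lem:rational}(a) would give a bridge disk with shadow in $C^+$, whose extension could be added to $\mathcal A^+$. Hence $w(X^+)\neq0$. If $w(X^+)=2$, a disk with two corners meets $P$ in a single nontrivial arc, contrary to the first assertion. So $w(X^+)\ge4$.

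If $C$ were compressible in $X$, we could apply Lemma~\ref{lem:tidy} with $G=P$. Then $D'$ itself, or an innermost or outermost subdisk of it, would compress $\bdd X^+$ or $\bdd X^-$ with at most two corners. So $X$ is essential. \doneclaim{2}

\claim{3} If $w(H)<\infty$, then $w(H)\geq4$ and some upper arc is disjoint from some lower arc. If $w(H)=4$, then $F$ contains an unpunctured disk whose frontier consists of the bases of two disjoint upper flaps and two disjoint lower flaps.

\pfclaim{3} Let $D$ be a compressing disk for $C$ in $H$ with $w(H)$ corners. Arrange that $\bdd D$ meets $\bdd F\times[-1,1]$ in $w(H)$ vertical arcs, and that the height is a Morse function on $D$ with distinct critical values. Between the highest minimum and the lowest maximum of $L\cap H$, the link is a braid. Sliding along it identifies each level $F_t$ in this range with $F$, and its two sides with $H^\pm$. Put $\Gamma_t=D\cap F_t$.

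\emph{At each regular level, some component of $\Gamma_t$ is an upper or lower curve or arc.} To see this, apply Lemma~\ref{lem:tidy} with $G=F_t$. The disk $D'$ must meet $F_t$, because $C^\pm$ is incompressible in $H^\pm$: with the bridges erased, $H^\pm\setminus L$ retracts to $C^\pm\setminus L$. If $D'\cap F_t$ contains a circle, one that is innermost in $D'$ is an upper or lower curve. Otherwise every outermost arc cuts off a flap.

Just below the lowest maximum there is a tiny upper bridge disk, which misses $D$. There $\Gamma_t$ misses an upper curve, so by Claim~1 it has no lower component and must have an upper one. Similarly, just above the highest minimum it has a lower component. Hence there are regular levels $s<t$, with at most one critical value between them, such that $\Gamma_s$ has a lower component and $\Gamma_t$ has an upper one.

Pushing the intermediate level set off itself to its two sides in $F$ gives disjoint copies of $\Gamma_s$ and $\Gamma_t$. By Claim~1 the two components just found are arcs, and neither level contains an upper or lower curve. In particular $w(H)>0$, and at each of the two levels the disk $D'$ meets the level only in arcs. There are $w(H)/2$ of these. A single arc would cut $D'$ into an upper and a lower flap, contradicting Claim~1. So $w(H)\geq4$.

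Suppose $w(H)=4$. The two arcs of $\Gamma_s$ cut off from $D'$ disjoint flaps on the same side of $F_s$. These are lower flaps, since one of the arcs is lower and no arc is both upper and lower. Likewise the two arcs of $\Gamma_t$ are the bases of disjoint upper flaps. Thus neither arc of $\Gamma_s$ survives unchanged to level $t$, and there is a saddle between $s$ and $t$ joining the two arcs. The component of the critical level through this saddle is a cross with four ends on $\gamma$. Its regular neighborhood in $F$ is the required disk. \doneclaim{3}

\claim{4} If $w(H)<\infty$, then $H$ is a bridge-split Montesinos tangle. If $w(H)=4$, then $H$ is also rational.

\pfclaim{4} Let $F_0\subset F$ be any disk whose frontier consists of the bases of disjoint upper flaps and of disjoint lower flaps, with both kinds present. Let $U$ be the part of $F$ cut off from $F_0$ by the upper arcs, and $N$ the part cut off by the lower arcs. By Lemma~\ref{lem:flaps}, choose bridge disks for the bridges of $H^+$ with shadows missing the upper arcs. None of these shadows lies in $U$, by Claim~1, so they all lie in $F_0\cup N$. Similarly, choose lower shadows in $F_0\cup U$. Shrink the bridge disks until they are vertical. This isotopy fixes $\Sigma$, $C$ and the vertical strands, and afterwards $L$ is vertical in $U\times[0,1]$ and in $N\times[-1,0]$.

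Now $H$ is the union of the balls
\begin{align*}
Y^+&=\big((F_0\cup N)\times[0,1]\big)\cup\big(N\times[-1,0]\big),\\
Y^-&=\big((F_0\cup U)\times[-1,0]\big)\cup\big(U\times[0,1]\big).
\end{align*}
They meet in the disk $R$ made of $F_0$ and vertical rectangles above the upper arcs and below the lower arcs. All maxima lie in $Y^+$ and all minima in $Y^-$. The tangle $Y=(F_0\cup N)\times[0,1]$ is rational, since it consists of vertical arcs and bridges standing over disjoint shadows. Absorbing collars identifies $(Y^+,R)$ with $(Y,F_0)$, respecting $L$. So $Y^+$ is rational, and by symmetry so is $Y^-$.

If $w(H)=4$, take for $F_0$ the unpunctured disk of Claim~3. Then $H$ is a union of two rational tangles along an unpunctured disk, and so is rational.

For the first assertion, take for $F_0$ the rectangle between an upper arc and a disjoint lower arc $\beta$. Then $R$ is a staircase, and after a slight tilt of $F_0$ its level sets are parallel arcs. By symmetry, it remains to show that $F_0$ is neither compressible nor boundary parallel in $Y$. The boundary of a compressing disk would be an upper curve missing $\beta$, which Claim~1 forbids.

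Suppose that $Y$, with its strands, is a product $F_0\times I$. Choose an arc in $N$, with both ends on $\beta$, that cuts off a single puncture $q$. In the product, this arc and an arc of $F_0$ bound a disk $E$ missing $L$. Run an arc $\delta$ from $q$ once across $\bdd E$, out of $N$ through $\gamma$, and on to a puncture of $P$. It lies in $N\cup P$, so it misses a lower curve in $F_0\cup U$. Lemma~\ref{lem:band} now gives (3), a contradiction. \doneclaim{4}

\claim{5} If $w(X^+)=4$ or $w(X^-)=4$, then $X\setminus L$ contains an incompressible, boundary incompressible annulus.

\pfclaim{5} Say $E\subset X^+$ is a compressing disk with four corners. By minimality its two arcs in $P$ and its two arcs in $C^+$ are nontrivial. The arcs in $P$ cut $P$ into three disks, of which the outer two are punctured. By the first assertion of Claim~2, the middle one is an unpunctured rectangle $G$. Push $E\cup G$ slightly into $X^+$. The result $A$ is an annulus, since a ball contains no properly embedded M\"obius band.

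The two circles of $\bdd A$ bound disjoint punctured disks in $C^+$, namely those cut off by the arcs of $\bdd E\cap C^+$. The annulus of $C$ between them contains $C^-$, so it is punctured too. Compressing or boundary compressing $A$ would therefore produce a compressing disk for $C$ in $X$, contrary to Claim~2. \doneclaim{5}

\claim{6} Suppose $w(H)$, $w(X^+)$ and $w(X^-)$ are all at least $6$. If a circle in the interior of $H$ bounds a disk in $S^3\setminus L$, then it bounds one in $H\setminus L$.

\pfclaim{6} Let $K=P\cup C^+\cup C^-$. Choose the disk $D$ transverse to $K$, minimizing first $|D\cap\gamma|$ and then the number of components of $D\cap K$. No circle or arc of intersection is trivial in $P$, $C^+$ or $C^-$. Indeed, an innermost trivial circle could be removed by surgery, and an isotopy across the disk cut off by an outermost trivial arc would reduce $|D\cap\gamma|$.

The set $D\cap K$ consists of circles and trivalent graphs in the interior of $D$. Suppose it is nonempty, and take an innermost component. The faces it encloses are disks. The three regions at a vertex lie in different balls, so each face is properly embedded in $H$, $X^+$ or $X^-$. Each is a compressing disk there, since an unpunctured disk spanning its boundary would exhibit a trivial arc or circle. So each face has at least six corners, and the component is not a circle.

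If the component has $v$ vertices, it has $3v/2$ edges and encloses $v/2+1$ faces. These need at least $3v+6$ corners, and only $3v$ are available. Hence $D$ misses $K$ and lies in $H$. \doneclaim{6}

\claim{7} If $6\le w(H)<\infty$, both of $w(X^\pm)$ are at least $6$, and $H$ is not rational, then (1) holds.

\pfclaim{7} First, every sphere in $H$ with at most two punctures bounds a rational tangle. Otherwise, let $S$ be a counterexample meeting the Montesinos disk $R$ of Claim~4 in the fewest circles. By Lemma~\ref{lem:rational}(c), $S$ meets $R$, so it contains an innermost disk $E$ with at most one puncture. By Lemma~\ref{lem:rational}(a), $E$ and a subdisk $E'\subset R$ bound a rational tangle in $Y^+$ or $Y^-$. As $R$ is incompressible, Lemma~\ref{lem:rational}(b) shows that $E'$ has at most one puncture. So $E$ is parallel to $E'$, and an isotopy reduces $|S\cap R|$, a contradiction.

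Now cut $H$ along a compressing disk and keep a piece that is not rational. One exists, since otherwise $H$ would be rational. Repeat as long as the boundary compresses. The number of endpoints drops each time, so we reach a tangle $W$ that is essential and not rational. Push $W$ into the interior of $H$. By the previous paragraph, $\bdd W$ has at least four punctures.

Suppose a nontrivial circle in $\bdd W$ bounds a disk in $S^3\setminus L$. By Claim~6 it bounds one in $H\setminus L$. Since $W$ was cut from $H$ along unpunctured disks, $\pi_1(W\setminus L)$ is a free factor of $\pi_1(H\setminus L)$, so the circle is null-homotopic in $W\setminus L$. By Dehn's lemma~\cite{Pa}, a null-homotopic simple closed curve in the boundary of a $3$-manifold bounds a properly embedded disk. This contradicts the essentiality of $W$. Hence $\bdd W$ is incompressible, and (1) holds. \doneclaim{7}

\medskip

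We can now finish. By Claim~2, $X$ is essential and $C$ has at least four punctures. If $w(H)=\infty$, then $C$ is incompressible on both sides and (1) holds. Otherwise take $B_1=H$ and $B_2=X$. By Claim~4, $H$ is a bridge-split Montesinos tangle with disk bridge surface $\Sigma\cap H$. If $H$ is rational, then (2) holds. If one of $w(X^\pm)$ equals $4$, then (2) holds by Claim~5. In the remaining case $w(X^\pm)\ge6$ by Claim~2 and $w(H)\geq6$ by Claims~3 and~4, so (1) holds by Claim~7.
\end{proof}

\begin{remark}\label{rem:annulus}
The annulus of Claim~5 is the one constructed in~\cite{BCJTT}, and we have verified the same properties of it. Neither proof excludes its being the frontier of a single strand. So neither shows that it remains boundary incompressible if boundary compressions may run over $\bdd\eta(T_2)$. In fact, with the convention of Section~\ref{sect:tangles}, the frontier of any arc of $T_2$ satisfies the bare wording of (2), and Claims~1--4 alone prove the theorem so read. Claims~5--7 supply the full content of the original argument, an annulus of the special form described after Theorem~\ref{thm:main}.
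\end{remark}

\section{Questions}

The proof leaves two points about conclusion~(2) undecided. The first arises from Remark~\ref{rem:annulus}.

\begin{question}
Does Theorem~\ref{thm:main} remain true if boundary compressions of the annulus are allowed to run over $\bdd\eta(T_2)$?
\end{question}

The second is whether the annulus is needed at all. Our proof calls on it only when $H$ is not rational, $w(H)$ is finite, and one of $w(X^\pm)$ equals $4$. In that case the count in Claim~6 no longer applies.

\begin{question}
Can the tangle $(B_1,T_1)$ in conclusion~(2) always be taken to be rational when (1) and (3) fail?
\end{question}

\end{document}
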